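\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\PURE}{\textsc{PureCircuit}}
\newcommand{\NOR}{\textsc{Nor}}
\newcommand{\PURIFY}{\textsc{Purify}}
\newcommand{\out}[2]{\langle #1 \ge #2 \rangle}
\DeclareMathOperator{\val}{val}

\title{Sharp Thresholds for Sparse Win-Lose Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine the accuracy at which equilibria of sparse win-lose bimatrix games become PPAD-hard to compute. For $3$-sparse $n \times n$ games the threshold is $3/n$ for well-supported Nash equilibria and $24/(11n)$ for approximate Nash equilibria, where hardness was previously known at order $n^{-17}$ and $n^{-34}$. More generally, we allow four separate bounds on the number of ones in the rows and columns of the two payoff matrices. For every choice of the bounds, we either find an exact equilibrium in polynomial time or determine both thresholds, including their leading constants.
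\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Finding a Nash equilibrium of a two-player game is PPAD-complete, even if an inverse-polynomial error is allowed~\cite{DGP09,CDT09}. Much subsequent work has asked how simple the payoff matrices can be made before this hardness disappears. It survives in \emph{win-lose} games, whose payoffs are $0$ and $1$~\cite{AKV05,CTV07}, and in \emph{$k$-sparse} games, whose matrices have at most $k$ non-zero entries in any row or column, for $k = 10$~\cite{CDT06}.

The two restrictions were recently combined by Batziou, Fearnley, Ghosh and Savani~\cite{BFGS26}. They proved that in $3$-sparse win-lose games it is PPAD-hard to find an $\eps$-well-supported Nash equilibrium ($\eps$-WSNE) for $\eps$ of order $n^{-17}$. The standard conversion, which squares the error, then gives hardness of finding an $\eps$-Nash equilibrium ($\eps$-NE). The number $3$ cannot be replaced by $2$, because of the algorithms in~\cite{CDT06,CLR06}.

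Two gaps remain. The first is in the accuracy: the uniform profile is a $3/n$-WSNE of any $3$-sparse win-lose game~\cite{DP09}, and the range between $n^{-17}$ and $3/n$ was open. The second is in the sparsity. Being $3$-sparse consists of four constraints, on the rows and on the columns of each matrix, and it was not known which of them can be tightened.

\paragraph{\bf Our contribution.}
We close both gaps. Call a $0/1$ matrix \emph{$(a,b)$-sparse} if it has at most $a$ ones in each row and at most $b$ ones in each column. A win-lose game $(A,B)$ has \emph{pattern} $(a,b;c,d)$ if $A$ is $(a,b)$-sparse and $B^\intercal$ is $(c,d)$-sparse. Comparing pairs coordinatewise, we call the pattern \emph{hard} if
\begin{center}
one of $(a,b)$, $(c,d)$ is at least $(3,2)$, \ and \ one of $(a,b)$, $(c,d)$ is at least $(2,3)$.
\end{center}
The same pair may meet both conditions. Up to swapping the players, the minimal hard patterns are therefore $(3,3;1,1)$ and $(3,2;2,3)$.

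If the pattern is not hard, we find an exact equilibrium in polynomial time. If it is hard, let
\begin{equation}\label{eq:theta}
k = \max(a,c), \qquad \theta = \frac{k\,(ac-1)}{ac+k-1}.
\end{equation}
We show that a $k/n$-WSNE and a $\theta/n$-NE of an $n \times n$ game can be found in polynomial time, and that improving either guarantee by any constant factor $1-\delta$ is PPAD-complete (Theorem~\ref{thm:main}). This remains true when $k$ grows as fast as $n^{1-\kappa}$, for any fixed $\kappa>0$. Table~\ref{tab:thresholds} gives some cases.

For well-supported equilibria of $k$-sparse games we also remove the factor $1-\delta$. For every fixed $k \ge 3$, the problem is PPAD-complete for \emph{every} $\eps < k/n$, even in symmetric games (Theorem~\ref{thm:symmetric}). In the other cases we determine the threshold up to the factor $1-\delta$ only.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
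\begin{tabular}{lcc}
\toprule
Pattern & Threshold for $\eps$-WSNE & Threshold for $\eps$-NE \\
\midrule
$(3,3;3,3)$ & $3/n$ & $24/(11n)$ \\
$(k,k;k,k)$, $k \ge 3$ & $k/n$ & $k(k^2-1)/\big((k^2+k-1)\,n\big)$ \\
$(3,2;2,3)$ & $3/n$ & $15/(8n)$ \\
$(3,3;1,1)$ & $3/n$ & $6/(5n)$ \\
\bottomrule
\end{tabular}
\caption{Polynomial time at the threshold, and PPAD-complete at any constant factor below it.}
\label{tab:thresholds}
\end{table}

The proof has three parts.
\begin{enumerate}
\item We reduce \PURE{}~\cite{DFHM24} directly to win-lose games with the two minimal hard patterns. The best-response polytopes of these games are half-integral. We can therefore round approximate equilibria to exact ones by linear programming, and the gadgets need no error analysis.
\item We attach a large tree of extra strategies to such a game. The tree has approximate equilibria at the threshold, but none of quality a constant factor better, so a better equilibrium must concentrate on the small hard part.
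\item We give the matching algorithms: a graph reduction for the patterns that are not hard, and a greedy packing that achieves $\theta/n$.
\end{enumerate}
Section~\ref{sec:overview} describes the ideas behind the two reductions.

\section{Related Work}

Abbott, Kane and Valiant~\cite{AKV05} reduced general bimatrix games to win-lose games, and Chen, Teng and Valiant~\cite{CTV07} extended this to inverse-polynomial approximations. Liu and Sheng~\cite{LS18} obtained hardness for win-lose games with logarithmic sparsity, and Bil\`o and Mavronicolas~\cite{BM19} for symmetric win-lose games with no sparsity bound. The closest work to ours is~\cite{BFGS26}, whose theorem has since been used as a source of hardness for Colonel Blotto games~\cite{PK26}. We do not use that theorem, but we borrow two ideas from its proof. Our flag gadget is a form of its second-type column simulation, a technique that goes back to~\cite{AKV05}. Our cycle of stages serves the same purpose as its cyclic matching-pennies block, which is based on~\cite{GGH26}.

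On the algorithmic side, Codenotti, Leoncini and Resta~\cite{CLR06} solve $2$-sparse win-lose games in linear time. Chen, Deng and Teng~\cite{CDT06} give a polynomial-time algorithm that needs only $a,c \le 2$ (see~\cite{GMM20} for a comparison of the two models). Our exact algorithm is in the same combinatorial spirit, and covers in addition, for example, all games with $b,d \le 2$. Daskalakis and Papadimitriou~\cite{DP09} observed that the uniform profile is an $O(k/n)$-equilibrium of a $k$-sparse game, and Barman~\cite{Barman15} gave an approximation scheme for games in which $A+B$ is sparse.

Since $\Theta(1/n)$ is the size of a typical payoff in a sparse game, one might expect hardness at this accuracy to require the PCP-for-PPAD conjecture~\cite{BPR16}, a proof of which was recently announced~\cite{OpenAI26}. Our proofs do not use it. The only hardness result that we rely on is Theorem~\ref{thm:pure} below.

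\section{Preliminaries}

In a win-lose game $(A,B)$, mixed strategies $x$ and $y$ give row $i$ the payoff $(Ay)_i$ and column $j$ the payoff $(B^\intercal x)_j$. The \emph{regret} of a pure or mixed strategy is the best-response payoff minus its own payoff. The profile $(x,y)$ is an \emph{$\eps$-NE} if $x$ and $y$ have regret at most $\eps$. It is an \emph{$\eps$-WSNE} if every pure strategy played with positive probability has regret at most $\eps$. Every $\eps$-WSNE is an $\eps$-NE. Both problems lie in PPAD for every $\eps$, since finding an exact equilibrium does~\cite{Pap94}. A game is \emph{symmetric} if $B = A^\intercal$.

\paragraph{Game graphs.}
The \emph{graph} of $(A,B)$ is the bipartite digraph on the rows and columns that has an arc $j \to i$ when $A_{ij}=1$ and an arc $i \to j$ when $B_{ij}=1$. So arcs lead from a strategy to the strategies that win against it. Pattern $(a,b;c,d)$ says that rows have in-degree at most $a$ and out-degree at most $d$, while columns have in-degree at most $c$ and out-degree at most $b$. A \emph{sink} is a vertex of out-degree $0$.

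\paragraph{Packings.}
We use the best-response polytopes of Lemke and Howson~\cite{LH64}, in a form that applies to any digraph $D$ without parallel arcs. Let $N(v)$ be the set of in-neighbours of $v$. Given weights $z \ge 0$ on the vertices, the \emph{load} of $v$ is $s_v = \sum_{u \in N(v)} z_u$.

\begin{definition}
We call $z \ge 0$ a \emph{packing} if all loads are at most $1$, and write $P(D)$ for the set of packings. A vertex $v$ is \emph{active} if $z_v>0$, and \emph{tight} if $s_v=1$. The \emph{defect} of a vertex set $U$ is $\sum_{v \in U} z_v(1-s_v)$. A \emph{solution} is a non-zero packing in which all active vertices are tight.
\end{definition}

In a packing, every vertex that is not a sink has weight at most $1$. In a solution, every active vertex has an active in-neighbour.

\begin{lemma}\label{lem:dictionary}
Consider the graph of a win-lose game $(A,B)$.
\begin{enumerate}
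\item Let $z = (Xx,Yy)$ be a packing, where $(x,y)$ is a profile and $X,Y>0$. If the rows and the columns each have defect at most $R$, then $(x,y)$ is an $R/(XY)$-NE. In particular, solutions give exact equilibria.
\item Let $(x,y)$ be an $\eps$-NE in which the row player's best-response payoff is $1/Y>0$ and the column player's is $1/X>0$. Then $X,Y \ge 1$, and $z=(Xx,Yy)$ is a packing in which the rows and the columns each have defect at most $\eps XY$.
\end{enumerate}
\end{lemma}
\begin{proof}
The load of row $i$ is $Y(Ay)_i$, so the defect of the rows is $XY\,(1/Y - x^\intercal A y)$. In the first part, $1/Y$ is an upper bound on the best-response payoff, and in the second it equals that payoff. The columns are symmetric, and $X,Y\ge1$ because payoffs are at most $1$.
\end{proof}

\paragraph{Half-integrality.}
We call $D$ \emph{half-integral} if it has no sinks and all extreme points of $P(D)$ have coordinates in $\{0,1/2,1\}$.

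\begin{lemma}\label{lem:round}
Let $D$ be half-integral with at most $m$ vertices. Given a packing of total weight at least $1/2$ and total defect at most $1/(9m^2)$, we can find a solution in polynomial time.
\end{lemma}
\begin{proof}
Let $z$ be the packing and let $S=\{v : z_v > 1/(3m)\}$. This set is non-empty, and each $v \in S$ has $1-s_v \le 1/(3m)$. The affine function
\[
\Phi = \sum_{v \notin S} z_v + \sum_{v \in S} (1-s_v)
\]
is non-negative on $P(D)$, is a multiple of $1/2$ at each extreme point, and is at most $1/3$ at the given packing. Its minimum over $P(D)$ is therefore $0$. Find a minimizer by linear programming. Its active vertices lie in $S$, and all vertices of $S \neq \emptyset$ are tight, so it is a solution.
\end{proof}

\paragraph{The \PURE{} problem.}
An instance is a set of nodes and a set of gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. The task is to assign values $\val(\cdot) \in \{0,1,\bot\}$ to the nodes so that all gates are satisfied. The values $0$ and $1$ are called \emph{pure}.
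\begin{itemize}
\item A \NOR{} gate has inputs $u,v$ and output $w$. If both inputs are $0$ then $\val(w)=1$. If some input is $1$ then $\val(w)=0$.
\item A \PURIFY{} gate has input $u$ and outputs $v,w$. At least one output is pure. If $\val(u)$ is pure then $\val(v)=\val(w)=\val(u)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.1]{DFHM24}}]\label{thm:pure}
\PURE{} is PPAD-complete.
\end{theorem}

We may assume that each node is an input of at most one gate. Indeed, a node used several times can be passed through a binary tree of \PURIFY{} gates, with one leaf for each use. Pure values are copied to all leaves, and a satisfied gate remains satisfied when an input is changed to $\bot$.

\section{Technical Overview}\label{sec:overview}

\subsection{Half-Integral Games}

We think of the active vertices of a solution as carrying a signal. The signal runs around a cycle of stages, one for each gate, and it may take several routes through a stage at once. Passing through a \emph{flag} forces the value of the flag to be $1/2$, and a flag that the signal does not reach has value $0$. A \emph{test} compares two flags and allows the signal to continue only along the branch of a larger one, with both branches open in case of a tie. Each node of the circuit has two flags, and we read $\bot$ when both are positive.

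Flags and tests need in-degree $2$ and out-degree $3$, and they suffice for \NOR{} gates. The difficulty is to exclude the assignment in which everything is $\bot$, using only vertices of out-degree $2$ as inputs to any vertex of in-degree $3$. We do so with a \emph{junction}, which consists of two spanning trees on three points, one tree for each input bit. A single tree has too few edges to make all three points tight. The two trees together have too many edges for all four edges to be tight. The first fact lets pure bits pass unchanged, and the second forces a pure output.

The resulting polytope is the product of a fractional stable set polytope and a fractional matching polytope, and so it is half-integral.

\subsection{Padding}

Adding strategies with all-zero payoffs increases $n$, but on its own it proves nothing. To get hardness at accuracy $\Theta(1/n)$ we must also stop the players from spreading out over the new strategies. We therefore arrange them in a tree that points towards the hard game, with in-degrees as large as the pattern allows. This keeps best-response payoffs high while most strategies, the leaves, earn nothing.

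To see where $24/11$ comes from, take a ternary tree with about $n$ rows whose leaves are rows. It has about $n/3$ columns, and we fill up with isolated columns. Let the row player mix uniformly. Let the column player put probability $\pi$ uniformly on the tree and the rest on an isolated column. The two regrets are about $8\pi/n$ and $3(1-\pi)/n$, and they agree at $24/(11n)$. We prove that no profile does noticeably better unless it is concentrated on the hard game. The isolated columns are needed here: in a $3$-sparse game without sinks, the uniform profile is already a $2/n$-NE.

\section{Hardness for Half-Integral Win-Lose Games}\label{sec:core}

This section constructs the games that we will later pad.

\begin{theorem}\label{thm:core}
From a \PURE{} instance we can build, in polynomial time, half-integral game graphs $C_1$ with pattern $(3,2;2,3)$ and $C_2$ with pattern $(3,3;1,1)$, such that any solution of either graph yields a satisfying assignment in polynomial time. Moreover:
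\begin{enumerate}
\item each graph has a row and a column of in-degree at most $2$;
\item $C_1$ comes with a vertex set $W$ such that every vertex has exactly one out-neighbour in $W$, and some vertex of $W$ has in-degree $1$.
\end{enumerate}
\end{theorem}

We first build a digraph $D$ that need not be bipartite. Until Section~\ref{sec:split}, $z$ is a solution of $D$.

\subsection{The Gadgets}

A gadget takes some vertices as \emph{inputs} and creates new vertices, whose in-neighbours it specifies. Some of the new vertices are its \emph{outputs}. Every output will be used exactly once as an input.

\paragraph{\bf Merges.}
A merge of inputs $g,g'$ creates an output $o$ with $N(o)=\{g,g'\}$. Larger sets of inputs are merged by repeating this.

\paragraph{\bf Flags.}
A flag with input $g$ creates three \emph{ports} $f_0,f_1,f_2$, indexed modulo $3$, and an output $o$, where
\[
N(f_i)=\{g,f_{i-1}\}, \qquad N(o)=\{f_1,f_2\}.
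\]

\begin{lemma}\label{lem:flag}
The three ports have the same weight, which we call the \emph{value} of the flag. The value is at most $1/2$. If it is positive then $g$ is active. If $o$ is active then the value is $1/2$.
\end{lemma}
\begin{proof}
If $f_i$ is active then $z_g+z_{f_{i-1}} = 1 \ge s_{f_{i+1}} = z_g+z_{f_i}$. So $z_{f_{i-1}} \ge z_{f_i}$, and this also holds if $f_i$ is inactive. Hence the three weights are equal. The load of $o$ is twice the value, which gives the upper bound and the last claim. If the value is positive then $f_0$ is tight, so $z_g \ge 1/2$.
\end{proof}

In equations and inequalities, the name of a flag stands for its value.

\paragraph{\bf Tests.}
A test of two flags $F$ and $G$ has one input $g$. It uses a port $f$ of $F$ and a port $f'$ of $G$ that no other test uses. It creates vertices $t_1,t_2$, a first output $\out{F}{G}$ and a second output $\out{G}{F}$, where
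\[
N(t_1)=\{g,f\}, \quad N(t_2)=\{g\}, \quad N(\out{F}{G})=\{t_1,t_2\}, \quad N(\out{G}{F})=\{g,f'\}.
\]
The vertex $t_2$ is there only to provide the set $W$ in Theorem~\ref{thm:core}.

\begin{lemma}\label{lem:test}
If any vertex created by the test is active, then so is $g$. If an output is active, then the inequality in its name holds.
\end{lemma}
\begin{proof}
If $t_1$ is active then $z_g+F = 1 \ge z_g+G$, so $F \ge G$ and $z_g \ge 1/2$. The same argument, with $F$ and $G$ exchanged, applies to $\out{G}{F}$. If $t_2$ is active then $z_g=1$, so $F=G=0$. Finally, $\out{F}{G}$ can be active only if $t_1$ or $t_2$ is.
\end{proof}

\paragraph{\bf Junctions.}
A junction creates seven vertices, all of them outputs: three \emph{hubs} $\alpha,\beta,\gamma$ and four \emph{links} $1,2,3,4$. Each link has two hubs as its \emph{ends}:
\[
1:\ \alpha,\beta \qquad\quad 2:\ \beta,\gamma \qquad\quad 3:\ \alpha,\beta \qquad\quad 4:\ \alpha,\gamma.
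\]
Links $1$ and $2$ form \emph{side $0$}, and links $3$ and $4$ form \emph{side $1$}. Each side is a tree on the hubs. We write $\bar\ell$ for the other link on the side of $\ell$. There are eight inputs $e_{\ell,h}$, one for each link $\ell$ and each end $h$ of $\ell$. The input $e_{\ell,h}$ has an arc to $\ell$ and an arc to $h$, and the junction has no other arcs.

\begin{lemma}\label{lem:junction}
The four links of a junction are not all active.
\end{lemma}
\begin{proof}
The total load of the links equals the total load of the hubs, which is at most $3$.
\end{proof}

\subsection{Simulating the Gates}

Each gate is simulated by a \emph{stage}, a network of gadgets with one \emph{entry} and one \emph{exit}. We order the stages cyclically and use the exit of each as the entry of the next. Each node $u$ has two flags $u^0$ and $u^1$, which belong to the stage of the gate that outputs $u$.

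\paragraph{\bf The \NOR{} stage.}
Let the gate have inputs $u,v$ and output $w$. The entry is the input of a test of $u^0$ and $u^1$, whose output $\out{u^0}{u^1}$ is the input of a test of $v^0$ and $v^1$. The output $\out{v^0}{v^1}$ is the input of the flag $w^1$. The outputs $\out{u^1}{u^0}$ and $\out{v^1}{v^0}$ are merged into the input of the flag $w^0$. The outputs of $w^0$ and $w^1$ are merged into the exit.

\paragraph{\bf The \PURIFY{} stage.}
Let the gate have input $u$ and outputs $v,w$. The stage has its own junction, and a \emph{local} flag $F_i$ for each of the seven hubs and links $i$.
\begin{enumerate}
\item The entry is the input of a test of $u^0$ and $u^1$. Its output $\out{u^0}{u^1}$ is the input of a test of $F_1$ and $F_2$. Its output $\out{u^1}{u^0}$ is the input of a test of $F_3$ and $F_4$.
\item For each link $\ell$, with ends $h$ and $h'$, the output $\out{F_{\bar\ell}}{F_\ell}$ from step~1 is the input of a test of $F_h$ and $F_{h'}$. Its output $\out{F_{h'}}{F_h}$ is the junction input $e_{\ell,h}$, and its output $\out{F_h}{F_{h'}}$ is $e_{\ell,h'}$.
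\item Each hub or link $i$ is the input of the flag $F_i$.
\item The outputs of $F_1$ and $F_2$ are merged into the input of $v^0$. The outputs of the other five local flags are merged into the input of $v^1$.
\item The outputs of $v^0$ and $v^1$ are merged into the input of a test of $F_1$ and $F_3$. Its outputs $\out{F_1}{F_3}$ and $\out{F_3}{F_1}$ are the inputs of $w^0$ and $w^1$, respectively. The outputs of $w^0$ and $w^1$ are merged into the exit.
\end{enumerate}
No flag takes part in more than three tests, so there are enough ports. This completes the definition of $D$.

\paragraph{\bf Translating back.}
We first show that the signal visits every stage.

\begin{lemma}\label{lem:alive}
Every exit is active. Each node has a flag of value $1/2$, and each \PURIFY{} stage has a local flag of value $1/2$.
\end{lemma}
\begin{proof}
If a gadget creates an active vertex, then it has an active input. This is immediate for merges and junctions, and follows from Lemmas~\ref{lem:flag} and~\ref{lem:test} for flags and tests. The input-output connections within a stage are acyclic. So from any active vertex created by a stage we can trace active inputs back to the entry, which is the exit of the previous stage. As $z \neq 0$, all exits are active.

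The trace from an exit passes through the output of one flag of each output node of the gate. In a \PURIFY{} stage it also passes through the output of a local flag. These flags have value $1/2$ by Lemma~\ref{lem:flag}.
\end{proof}

We can therefore set $\val(u)=\tau$ if $u^\tau > 0 = u^{1-\tau}$, for $\tau \in \{0,1\}$, and $\val(u)=\bot$ if both flags of $u$ are positive.

\begin{lemma}\label{lem:gates}
The assignment $\val$ satisfies every gate.
\end{lemma}
\begin{proof}
Consider a \NOR{} gate. If both inputs are $0$, then $\out{u^1}{u^0}$ and $\out{v^1}{v^0}$ are inactive, so $w^0=0$ and $\val(w)=1$. If some input is $1$, then $\out{v^0}{v^1}$ is inactive, either because its inequality fails or because the input of its test is inactive. So $w^1=0$ and $\val(w)=0$.

Now consider a \PURIFY{} gate. Let $\ell$ be a link on side $\tau$ with ends $h,h'$. Applying Lemma~\ref{lem:test} three times gives
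\begin{equation}\label{eq:route}
e_{\ell,h} \text{ is active} \quad\Longrightarrow\quad F_{h'} \ge F_h, \quad F_{\bar\ell} \ge F_\ell, \quad u^\tau \ge u^{1-\tau}.
\end{equation}
If $F_\ell>0$, then $\ell$ is active, so one of its two in-neighbours is active, and $F_{\bar\ell} \ge F_\ell$. It follows that $F_1=F_2$ and $F_3=F_4$. By Lemma~\ref{lem:junction}, these two values are not both positive.

\smallskip\noindent\emph{Some output is pure.} Suppose that $\val(v)=\bot$. Then $v^0>0$, so $F_1=F_2>0$ by step~4, and hence $F_3=0$. The output $\out{F_3}{F_1}$ is then inactive, and $\val(w)=0$.

\smallskip\noindent\emph{Pure inputs are copied.} Suppose that $\val(u)=\tau \in \{0,1\}$. By~\eqref{eq:route}, only the junction inputs on side $\tau$ can be active. So the two link flags on the other side have value $0$.

We claim that the three hub flags have value $0$ too. If not, let $Q$ be the set of hubs whose flags have the largest value. These hubs are active and therefore tight. So the active inputs $e_{\ell,h}$ with $h \in Q$ have total weight $|Q|$. By~\eqref{eq:route}, each such input belongs to a link on side $\tau$ with both ends in $Q$. Side $\tau$ is a tree, so there are at most $|Q|-1$ such links, and each has load at most $1$. This is a contradiction.

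By Lemma~\ref{lem:alive}, the two link flags on side $\tau$ are now positive, and they are the only positive local flags. Step~4 gives $v^{1-\tau}=0$, and step~5 gives $w^{1-\tau}=0$. So $\val(v)=\val(w)=\tau$.
\end{proof}

\subsection{Reducing to a Bimatrix Game}\label{sec:split}

\paragraph{\bf The payoff structure.}
The digraph $D$ has no sinks. Colour the arcs of the junctions red and all other arcs blue. Then the following hold.
\begin{enumerate}
\item[(H1)] Arcs with a common head, or with a common tail, have the same colour.
\item[(H2)] The head of a blue arc has in-degree at most $2$, and its tail has out-degree at most $3$.
\item[(H3)] The head of a red arc has in-degree at most $3$, and its tail has out-degree at most $2$.
\end{enumerate}
Indeed, the input of a merge has out-degree $1$, the input of a junction has out-degree $2$, and the input of a flag or test has out-degree $3$. A port has at most two out-neighbours in its flag and at most one in a test. The vertices $t_1,t_2$ have out-degree $1$. Only the hubs $\alpha,\beta$ have in-degree above $2$.

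The next lemma is a form of the classical half-integrality of fractional matchings and fractional stable sets~\cite{Bal65,NT74}. Appendix~\ref{app:half} contains a proof.

\begin{lemma}\label{lem:half}
A digraph without sinks that has a colouring satisfying (H1)--(H3) is half-integral.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
To \emph{split} a vertex $v$, replace it by an arc $v^- \to v^+$, where $v^-$ takes over the incoming arcs of $v$ and $v^+$ the outgoing ones. The new arc can be given either colour, so splitting preserves half-integrality via Lemma~\ref{lem:half}. A solution of the split graph gives a solution of the original graph if we let $v$ have the weight of $v^+$. Indeed, the loads are unchanged, with $v$ in place of $v^-$. If $v^+$ is active then $v^-$ is active, and hence tight. The result is non-zero because an active $v^-$ has an active in-neighbour. By Lemma~\ref{lem:gates}, any solution of a graph obtained from $D$ by splitting therefore yields a satisfying assignment.

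To obtain $C_2$, split every vertex of $D$, making $v^-$ a row and $v^+$ a column. Then $A$ is $(3,3)$-sparse and $B$ is the identity matrix. So $C_2$ is an imitation game~\cite{MT10} with pattern $(3,3;1,1)$.

To obtain $C_1$, make the junction inputs columns and the junction outputs rows. Split every other vertex, this time making $v^-$ a column and $v^+$ a row. The blue arcs of $D$ now lead from rows to columns. The red arcs and the new arcs lead from columns to rows. By (H2) and (H3), the pattern is $(3,2;2,3)$.

In both graphs, the two halves of any split port are a row and a column of in-degree at most $2$.

Finally, let $W_0$ consist of the output of each merge, the vertices $f_1$ and $o$ of each flag, the vertex $t_2$ and the first output of each test, and all hubs. Every vertex of $D$ has exactly one out-neighbour in $W_0$. For inputs of merges, flags, tests and junctions it is $o$, $f_1$, $t_2$ and a hub, respectively. For the port $f_0$ it is $f_1$, for $f_1$ and $f_2$ it is $o$, and for $t_1$ and $t_2$ it is the first output. To form $W$ in $C_1$, replace each split vertex $v \in W_0$ by $v^-$, and add all vertices of the form $v^+$. The added vertices have in-degree $1$.
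\end{proof}

\section{Reduction from Exact to $\Theta(1/n)$-Approximate Equilibria}\label{sec:pad}

\subsection{Padding with a Tree}

We let the pattern depend on $n$. Throughout, it must be computable in time polynomial in $n$, and $k$ and $\theta$ are as in~\eqref{eq:theta}.

\begin{theorem}\label{thm:pad}
Fix $\delta,\kappa \in (0,1)$. Suppose that for all large $n$ the pattern is hard and $k \le n^{1-\kappa}$. In $n \times n$ games with this pattern, it is PPAD-hard to find a $(1-\delta)k/n$-WSNE, and it is PPAD-hard to find a $(1-\delta)\theta/n$-NE.
\end{theorem}

\paragraph{\bf The construction.}
Let $m$ bound the number of vertices of both graphs in Theorem~\ref{thm:core}. Choose $n$, polynomial in $m$, so that
\begin{equation}\label{eq:n}
n^\kappa \ge 1000\,E^6/\delta^2, \qquad\text{where } E = 3m+4\lambda+9 \text{ and } \lambda=\lceil \log_2 n \rceil .
\end{equation}
By swapping the players we may assume that $c=k\ge3$. Put $p=ac$, so that
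\[
p \ge c \ge 3, \qquad \frac1\theta = \frac1c+\frac1{p-1}, \qquad \frac nc \ge n^\kappa .
\]
Since the pattern is hard, one of $C_1$ and $C_2$ has this pattern, possibly after exchanging its rows and columns. We call that graph the \emph{core}.

We add a tree with levels $0,\dots,H$, whose even levels are rows and whose odd levels are columns. Level $j$ has $N_j$ vertices, where
\[
L=\big\lfloor (1-1/p)(n-m-\lambda-1) \big\rfloor, \qquad N_{2i}=\lceil L/p^i \rceil, \qquad N_{2i+1}=\lceil L/(cp^i) \rceil .
\]
We have $N_j=1$ for $j \ge 2\lambda$. Summing the geometric series shows that levels $0,\dots,2\lambda$ contain between $n-m-\lambda-4$ and $n-m$ rows. Every two further levels add one row. So we can choose an even $H$ with $2\lambda \le H \le 4\lambda+2m+8$ such that the core and the tree together have exactly $n$ rows. Note that $m+H+1 \le E$.

Each vertex on level $j<H$ gets one arc to level $j+1$. As $N_{2i} \le cN_{2i+1}$ and $N_{2i+1} \le aN_{2i+2}$, this can be done with in-degree at most $c$ at the columns and at most $a$ at the rows. The single row on level $H$ gets an arc to a core column of in-degree at most $2$. Define
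\[
\nu_{2i}=(1-1/p)\,p^{-i}, \qquad \nu_{2i+1}=\nu_{2i}/c, \qquad\text{so that } N_j \le n\nu_j+1 \text{ for all } j \ge 0 .
\]
The number $n'$ of columns so far satisfies
\begin{equation}\label{eq:cols}
n' \le n/c+E \le (1+\delta)\,n/c \le n .
\end{equation}
We add $n-n'$ isolated columns. The result is an $n \times n$ game with the required pattern, and the isolated columns are its only sinks.

\paragraph{\bf Translating back.}
Let $(x,y)$ be either an $\eps$-WSNE with $\eps=(1-\delta)c/n$, or an $\eps$-NE with $\eps=(1-\delta)\theta/n$. Since $\theta<c$, in both cases~\eqref{eq:cols} gives $\eps<1/n'$.

Every row has an out-neighbour among the $n'$ non-isolated columns. So the column player's best-response payoff is at least $1/n'>\eps$. Hence $y$ plays some non-isolated column, and the row player's best-response payoff is also positive. Lemma~\ref{lem:dictionary} gives a packing $z$ with row weight $X \in [1,n']$ and column weight $Y$, in which the rows and the columns each have defect at most
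\[
R=\eps XY .
\]
Let $\mu_j$ be the weight of level $j$, and let $g_j=\sum_v z_vs_v$, summed over level $j$. Thus the defect of level $j$ is $\mu_j-g_j$.

\begin{lemma}\label{lem:levels}
We have $g_0=0$ and $g_1 \le R$. For $0\le j \le H$ we have $g_j \le \mu_j \le \min(2R,N_{j+1})$. Moreover,
\begin{equation}\label{eq:XY}
X \le R+m+\sum_{j \text{ even}} g_j, \qquad Y \le R+m+\sum_{j \text{ odd}} g_j .
\end{equation}
\end{lemma}
\begin{proof}
Level $0$ has load $0$, so $g_0=0$ and $\mu_0 \le R$. For $j \ge 1$, the loads on level $j$ sum to $\mu_{j-1}$ and the weights are at most $1$, so $g_j \le \mu_{j-1}$. In particular $g_1 \le R$. It also follows that $\mu_j$ is at most $\mu_{j-1}$ plus the defect of level $j$. By induction, $\mu_j$ is at most the total defect, which is at most $2R$.

The out-neighbours of level $j$ lie in a set of $N_{j+1}$ vertices, each of load at most $1$. So $\mu_j \le N_{j+1}$.

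Finally, the weight of a vertex set is its defect plus the sum of $z_vs_v$ over the set. The core contributes at most $m$ to this sum, and the isolated columns contribute nothing. This gives~\eqref{eq:XY}.
\end{proof}

For $r>0$, define
\[
\xi(r)=\min\Big\{\frac1c,\ \ r+\sum_{i \ge 1}\min(2r,\nu_{2i+1})\Big\}, \qquad
\eta(r)=r+\min(r,\nu_2)+\sum_{i \ge 2}\min(2r,\nu_{2i}).
\]
Lemma~\ref{lem:levels}, together with $X \le n'$ and~\eqref{eq:cols}, shows that
\begin{equation}\label{eq:xieta}
X \le n\,\xi(R/n)+E, \qquad Y \le n\,\eta(R/n)+E .
\end{equation}
The constant $\theta$ enters through the following inequality, which is proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:ineq}
For all $r>0$ we have $\xi(r)\,\eta(r) \le r/\theta$.
\end{lemma}

We use it to show that the players cannot spread out.

\begin{lemma}\label{lem:small}
For both kinds of equilibrium, $X,Y \le 5E^2/\delta$.
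\end{lemma}
\begin{proof}
Suppose first that $(x,y)$ is the $\eps$-WSNE. The isolated columns have regret above $\eps$, so $y$ is supported on the other $n'$ columns. None of these is a sink, so the row player's best-response payoff is also at least $1/n'>\eps$. Hence no strategy of payoff $0$ is played. By induction on the level, no strategy of the tree is played. So $X,Y \le m$.

Now suppose that $(x,y)$ is the $\eps$-NE, and write $\xi=\xi(R/n)$ and $\eta=\eta(R/n)$. By Lemma~\ref{lem:ineq},
\begin{equation}\label{eq:lower}
XY=\frac{R}{\eps}=\frac{Rn}{(1-\delta)\theta} \ge \frac{n^2\xi\eta}{1-\delta}.
\end{equation}
Both $n\xi$ and $n\eta$ are at least $\min(R,n/c)$, and $n/c>2E/\delta$ by~\eqref{eq:n}. If $R>2E/\delta$, then~\eqref{eq:xieta} gives $XY<(1+\delta/2)^2\,n^2\xi\eta$. This contradicts~\eqref{eq:lower}, because $(1+\delta/2)^2 \le 1/(1-\delta)$. So $R \le 2E/\delta$. Lemma~\ref{lem:levels} now gives $X,Y \le R+m+2RH \le E+2RE \le 5E^2/\delta$.
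\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pad}]
We have $\eps \le c/n \le n^{-\kappa}$. So Lemma~\ref{lem:small} and~\eqref{eq:n} give
\[
R=\eps XY \le \frac{25E^4}{\delta^2 n^\kappa} \le \frac1{40E^2}.
\]
Restrict $z$ to the core, where it is still a packing. The tree has weight at most $2R(H+1) \le 1/2$, and $X \ge 1$, so the restriction has weight at least $1/2$. Only one load in the core changes, and it drops by $\mu_H \le 2R$ at a vertex of weight at most $1$. The restriction therefore has total defect at most $4R \le 1/(9m^2)$. Lemma~\ref{lem:round} turns it into a solution of the core, and Theorem~\ref{thm:core} turns that into a solution of the \PURE{} instance.
\end{proof}

\subsection{The Exact Threshold for Well-Supported Equilibria}

The set $W$ of Theorem~\ref{thm:core} lets us pad with no loss at all.

\begin{theorem}\label{thm:symmetric}
Fix $k \ge 3$. Given a symmetric $k$-sparse $n \times n$ win-lose game, it is PPAD-complete to find a profile in which every played strategy has regret strictly below $k/n$. In particular, finding an $\eps$-WSNE is PPAD-complete for every $\eps=\eps(n)<k/n$.
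\end{theorem}
\begin{proof}
Let $C_1$ have $m$ vertices, and put $q=72m^4$ and $n=kq$. Add a directed path of $q-|W|$ new vertices, with an arc from its last vertex to a vertex of $W$ of in-degree $1$. Let $W'$ consist of $W$ and the path. Then $|W'|=q$, and every vertex has exactly one out-neighbour in $W'$.

The in-degrees in $W'$ sum to the current number of vertices. So, as long as there are fewer than $n=kq$ vertices, some vertex of $W'$ has in-degree below $k$, and we add a new vertex with a single arc to it. We end with a digraph on $n$ vertices in which all in-degrees and out-degrees are at most $k$. Let $M_{vu}=1$ if $u \to v$ is an arc, and $M_{vu}=0$ otherwise. The game is $(M,M^\intercal)$.

Let $(x,y)$ be a profile as in the statement. Against any mixed strategy, the payoffs of the $q$ strategies in $W'$ sum to $1$. So both best-response payoffs are at least $1/q=k/n$, and every played strategy has positive payoff. Thus, if one player plays a new vertex, then the other plays an in-neighbour of it. The in-neighbours of new vertices are new, and the new vertices span no cycle. It follows that no new vertex is played.

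Hence $(x,y)$ is a $1/q$-NE of the subgame on the vertices of $C_1$. Because $C_1$ is bipartite, the graph of this subgame is two disjoint copies of $C_1$, so it is half-integral and has $2m$ vertices. Lemma~\ref{lem:dictionary} gives a packing with $1 \le X,Y \le m$ and total defect at most $2m^2/q=1/(9(2m)^2)$. Lemma~\ref{lem:round} gives a solution. It is non-zero on one of the copies, and its restriction to that copy is a solution of $C_1$.
\end{proof}

\section{Polynomial-Time Algorithms}\label{sec:alg}

Both algorithms begin by dealing with sinks. A sink that has an in-neighbour forms a pure equilibrium with it: one player wins, and the other gets $0$ from every strategy. An isolated row and an isolated column also form a pure equilibrium. So we may assume that \emph{all sinks are isolated and belong to the same player}.

\subsection{Exact Equilibria}

\begin{theorem}\label{thm:exact}
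There is a polynomial-time algorithm that finds an exact Nash equilibrium of every win-lose game that has a pattern that is not hard.
\end{theorem}
\begin{proof}
Delete the isolated vertices, which will get weight $0$. This leaves a non-empty digraph without sinks, and by Lemma~\ref{lem:dictionary} it suffices to find a solution of it. Define the \emph{type} of an arc $u \to v$ to be the pair (in-degree of $v$, out-degree of $u$). Every type is at most $(a,b)$ or at most $(c,d)$. Since the pattern is not hard, one of the following holds:
\begin{center}
(I) no arc has type at least $(3,2)$; \qquad (II) no arc has type at least $(2,3)$.
\end{center}
We repeatedly apply the first of the following rules that is applicable.
\begin{enumerate}
\item \emph{Some vertex $v$ has a loop.} Return the solution with weight $1$ on $v$ and $0$ elsewhere.
\item \emph{Some vertex $v$ has no in-neighbour, or has a single in-neighbour $u$, and $u$ has another out-neighbour $w$.} Delete $v$. A solution of the smaller graph extends by $z_v=0$, since $s_v=0$ or $s_v=z_u \le s_w \le 1$.
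\item \emph{Some arc $u \to v$ has type $(1,1)$.} Contract it to a vertex $w$ that has the incoming arcs of $u$ and the outgoing arcs of $v$. An arc $v \to u$ becomes a loop. Given a solution of the smaller graph, put $z_v=z_w$, and put $z_u=1$ if $w$ is active and $z_u=0$ otherwise. Then $s_u=s_w$ and $s_v=z_u$, and all other loads are unchanged, so this is a solution.
\end{enumerate}
Rules 2 and 3 reduce the number of vertices and leave a non-empty digraph without sinks or parallel arcs. They do not increase the type of any arc, so they preserve (I) and (II).

When no rule applies, all in-degrees are at least $2$. In case (II), all out-degrees are then at most $2$. Counting arcs shows that all in-degrees and out-degrees equal $2$, so (I) holds as well. In case (I), the out-neighbours of any vertex $u$ have the same in-degree, because if there are several then they all have in-degree $2$. Let $z_u$ be the reciprocal of that in-degree. Every vertex is then tight, so $z$ is a solution.
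\end{proof}

\subsection{Approximate Equilibria}

\begin{theorem}\label{thm:approx}
In an $n \times n$ win-lose game with pattern $(a,b;c,d)$, a $k/n$-WSNE and a $\theta/n$-NE can be found in polynomial time.
\end{theorem}
\begin{proof}
Against the uniform profile all payoffs lie in $[0,k/n]$, so this profile is a $k/n$-WSNE, as observed in~\cite{DP09}.

We turn to the $\theta/n$-NE. Swapping the players does not change $\theta$. We may therefore assume that no row is a sink, and that either there is an isolated column, or there are no sinks and $a \le c$.

If there are no sinks and $a=c$, then the uniform profile gives each player at least $1/n$. It is a $(k-1)/n$-NE, which suffices because $\theta=k-k^2/(k^2+k-1) \ge k-1$.

In the remaining cases, let $p=ac$ and build a packing in three steps.
\begin{enumerate}
\item Give every row weight $1/c$, so that all columns have load at most $1$. Then take the rows in turn, and raise the weight of each until one of its out-neighbours is tight. Let $X$ be the total row weight, and let $T$ be the set of tight columns. Every row has an out-neighbour in $T$, so $n/c \le X \le |T|$.
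\item Give each column of $T$ weight $X/(a|T|)$, which is at most $1/a$.
\item Add further weight $R=(1-1/p)X$ to the columns. If there is an isolated column, put all of it there. Otherwise distribute it subject to a cap of $1/a$ on each column, stopping early if all columns reach the cap.
\end{enumerate}
Non-isolated columns have weight at most $1/a$, so the rows have load at most $1$. Only weight from step~3 can lie outside $T$, so the columns have defect at most $R$. Each column of $T$ has an in-neighbour, so it is not isolated and hence not a sink. The loads of the rows therefore sum to at least $X/a$. Each row has weight at least $1/c$, so the rows have defect at most $X-X/p=R$.

We claim that the total column weight $Y$ is at least $n(p+c-1)/(pc)$. If step~3 does not stop early, then $Y=X/a+R=X(p+c-1)/p$, and $X \ge n/c$. If it does stop early, then there is no isolated column, so $a<c$ and $p+c-1<c^2$. The claim then follows from $Y=n/a=nc^2/(pc)$.

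By Lemma~\ref{lem:dictionary}, the normalized profile has regret at most
\[
\frac{R}{XY}=\frac{1-1/p}{Y} \le \frac{c\,(p-1)}{(p+c-1)\,n} \le \frac{\theta}{n}.
\]
The last step holds because $t(p-1)/(p+t-1)$ is non-decreasing in $t$, and $c \le k$.
\end{proof}

\subsection{The Classification}

Theorems~\ref{thm:pad}, \ref{thm:exact} and~\ref{thm:approx} together give our main result.

\begin{theorem}\label{thm:main}
Let $a,b,c,d$ be positive integers, and consider $n \times n$ win-lose games with pattern $(a,b;c,d)$. Let $k=\max(a,c)$ and $\theta=k(ac-1)/(ac+k-1)$.
\begin{enumerate}
\item If the pattern is not hard, then an exact Nash equilibrium can be found in polynomial time.
\item If the pattern is hard, then a $k/n$-WSNE and a $\theta/n$-NE can be found in polynomial time. For every fixed $\delta \in (0,1)$, finding a $(1-\delta)k/n$-WSNE is PPAD-complete, and so is finding a $(1-\delta)\theta/n$-NE.
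\end{enumerate}
The same holds if the pattern depends on $n$ and is computable in time polynomial in $n$, provided, for the hardness claims, that $k \le n^{1-\kappa}$ for some fixed $\kappa>0$.
\end{theorem}

Taking the pattern $(3,3;3,3)$ and using Theorem~\ref{thm:symmetric}, we obtain the sharp form of the theorem of~\cite{BFGS26}.

\begin{corollary}
Consider $3$-sparse $n \times n$ win-lose games. An $\eps$-WSNE can be found in polynomial time for $\eps \ge 3/n$, and finding one is PPAD-complete for every $\eps<3/n$. For a constant $t \ge 0$, a $t/n$-NE can be found in polynomial time if $t \ge 24/11$, and finding one is PPAD-complete if $t<24/11$.
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:half}}\label{app:half}

Group the weights by the colour of the outgoing arcs of their vertices, and group the load constraints by the colour of the incoming arcs. By (H1), this writes $P(D)$ as a product of two polytopes of the form $\{w \ge 0 : Qw \le \mathbf{1}\}$, where $Q$ is a $0/1$ matrix. By (H2), the blue matrix has at most two ones in each row. By (H3), the red matrix has at most two ones in each column.

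The non-zero coordinates of an extreme point of such a polytope solve $Q'w=\mathbf{1}$ for some non-singular square submatrix $Q'$. All weights lie in $[0,1]$, so it suffices to show that $2(Q')^{-1}$ is an integer matrix. This property is invariant under transposition, so we may assume that each row of $Q'$ has one or two ones.

Form a graph on the columns of $Q'$ in which a row with two ones is an edge, and a row with a single one marks a vertex. Each connected component contains a marked vertex or an odd cycle. Otherwise, the vector that is $+1$ and $-1$ on the two sides of that component and $0$ elsewhere would lie in the kernel of $Q'$. Now consider $Q'w=t$ for an integer vector $t$. In each component, the marked vertex, or the alternating sum of the equations around the odd cycle, shows that one unknown is a multiple of $1/2$. The edge equations pass this property on to the whole component. Taking $t$ to be each unit vector completes the proof. \qed

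\section{Proof of Lemma~\ref{lem:ineq}}\label{app:ineq}

Recall that $p \ge c \ge 3$ and $1/\theta=1/c+1/(p-1)$. For integers $t \ge 0$, let $\sigma_t=p^{-(t+1)}/c$. We have
\[
\sum_{i \ge t}\nu_{2i}=p^{-t}, \qquad \sum_{i \ge t+1}\nu_{2i+1}=\sigma_t, \qquad
\sigma_0=\frac1{pc} \ \le\ \nu_2=\frac{p-1}{p^2} \ \le\ \nu_1=\frac{p-1}{pc}.
\]
Bound the first few minima in $\xi$ and $\eta$ by their first arguments, and the rest by their second arguments. For every $t \ge 0$, this gives
\begin{align*}
\xi(r) &\le 1/c, & \xi(r) &\le (2t+1)\,r+\sigma_t, \\
\eta(r) &\le r+1/p, & \eta(r) &\le (2t+2)\,r+p^{-(t+2)} \le (2t+2)\,r+\sigma_t .
\end{align*}
We bound $\xi(r)\eta(r)/r$ in four ranges. A product of two affine functions of $r$ with non-negative coefficients, divided by $r$, is convex for $r>0$. So on a bounded interval it is enough to check the endpoints.

\smallskip\noindent\textbf{Case 1: $r \ge \nu_1$.}
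The ratio is at most
\[
\frac1c\Big(1+\frac1{pr}\Big) \le \frac1c\Big(1+\frac{c}{p-1}\Big)=\frac1\theta .
\]

\smallskip\noindent\textbf{Case 2: $\nu_2 \le r \le \nu_1$.}
The ratio is at most
\[
\phi(r)=\frac{(r+\sigma_0)(r+1/p)}{r}=r+\frac{\sigma_0}{pr}+\sigma_0+\frac1p .
\]
Since $\nu_1+\sigma_0=1/c$, we have $\phi(\nu_1)=1/\theta$. The function $\phi$ takes the same value at $\sigma_0/(p\nu_1)=1/(p(p-1))$. This point is at most $\nu_2$, because $(p-1)^2 \ge p$. By convexity, $\phi \le 1/\theta$ on $[\nu_2,\nu_1]$.

\smallskip\noindent\textbf{Case 3: $\sigma_{t+1} \le r \le \sigma_t$ for some $t \ge 0$.}
The ratio is at most $((2t+1)r+\sigma_t)((2t+2)r+\sigma_t)/r$. Its values at $\sigma_t$ and at $\sigma_{t+1}$ are, respectively,
\[
U_t=\frac{(2t+2)(2t+3)}{c\,p^{t+1}}, \qquad V_t=\frac{(2t+1+p)(2t+2+p)}{c\,p^{t+2}} .
\]
Using $p \ge 3$, we get $U_{t+1} \le V_t$ and $V_{t+1}/V_t \le (6\cdot7)/(3\cdot4\cdot5)<1$. Also $U_0 \le V_0$, since $6p \le (p+1)(p+2)$. So all of these values are at most
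\[
V_0=\frac1c+\frac{3p+2}{cp^2} \le \frac1c+\frac1{p-1}=\frac1\theta,
\]
where we used $(3p+2)(p-1) \le 3p^2 \le cp^2$.

\smallskip\noindent\textbf{Case 4: $\sigma_0 \le r \le \nu_2$.}
The ratio is at most $(r+\sigma_0)(2r+p^{-2})/r$. At $r=\nu_2$ this equals $\phi(\nu_2)$, because $\nu_2+p^{-2}=1/p$. At $r=\sigma_0$ it is at most $6\sigma_0=U_0$. Both values are at most $1/\theta$, by Cases 2 and 3.

\smallskip
The four cases cover all $r>0$. \qed

\end{document}
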